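\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dk}{\mathbb{D}}
\newcommand{\Le}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\an}{|\nabla|}
\newcommand{\Pl}{P_{\mathrm{lo}}}
\newcommand{\Ph}{P_{\mathrm{hi}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}\quad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[2D hyperbolic liquid crystals]{A short proof of small data global existence for the 2D hyperbolic liquid crystal system}
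\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's theorem on the two dimensional simplified hyperbolic Ericksen--Leslie system: small localized perturbations of a constant equilibrium are global, the velocity decays like $t^{-1}$, and the wave part decays like $t^{-1/2}$ and scatters. The proof requires $13$ derivatives of the data and one spatial weight.

The main step is a closed $L^2$ estimate for the conformal energy of the wave and the weighted vorticity $x\omega$. It rests on exact identities in physical space, and it removes the need for bilinear Fourier analysis and for commuting vector fields with the fluid equation.
\end{abstract}

\maketitle

\section{Introduction}

We consider the simplified hyperbolic Ericksen--Leslie system for a velocity $u$ and a director $d\in\mathbb S^1$ on $\R^2$,
\begin{equation}\label{EL}
\left\{\begin{aligned}
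&D_tu+\nabla p=\Delta u-\p_j(\nabla d\cdot\p_jd),\qquad \dv u=0,\\
&D_t^2d-\Delta d=(|\nabla d|^2-|D_td|^2)\,d,
\end{aligned}\right.
\end{equation}
where $D_t=\p_t+u\cdot\nabla$. Following Huang--Jiang--Zhao \cite{HJZ}, we write $d=(\cos\phi,\sin\phi)$. With $\Le$ the Leray projection, the system becomes
\begin{equation}\label{main}
\left\{\begin{aligned}
&\p_tu-\Delta u=-\Le\dv(u\otimes u+\nabla\phi\otimes\nabla\phi),\qquad \dv u=0,\\
&D_t^2\phi=\Delta\phi,\qquad (u,\phi,\p_t\phi)|_{t=0}=(u_0,\phi_0,\phi_1).
\end{aligned}\right.
\end{equation}

\subsection{The difficulty in 2D and earlier results}

Local well-posedness is due to Jiang--Luo \cite{JL}. In three dimensions, small data global regularity was proved by Cai--Wang \cite{CW} and Huang--Jiang--Luo--Zhao \cite{HJLZ}. In the plane a wave decays only like $t^{-1/2}$, so the stress $\nabla\phi\otimes\nabla\phi$ has size $t^{-1}$ in $L^\infty$ and does not decay in $L^1$. Even the expected rate $t^{-1}$ for $u$ is not integrable.

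Huang--Jiang--Zhao \cite{HJZ} obtained almost global existence by the ghost weight method. Wang \cite{W} found a null structure in the projected stress and proved global existence, sharp decay and scattering. His proof combines a bilinear normal form, modified energies, super-localized decay estimates, angular decompositions and a trilinear oscillatory integral estimate. Our aim is to prove his theorem without these tools.

\subsection{Main result}

Put $U_0=\phi_1+i\an\phi_0$. Constants can be added to $\phi$ freely, and we normalize $\widehat{\phi_0}=|\xi|^{-1}\widehat{\im U_0}$.

\begin{theorem}\label{thm}
Fix an integer $N\ge13$ and a number $0<\delta\le 1/(8N+8)$. If $\e_0>0$ is sufficiently small, $\dv u_0=0$, and
\begin{equation}\label{data}
\|u_0\|_{H^N}+\|U_0\|_{H^N}+\||x|u_0\|_{L^2}+\||x|U_0\|_{L^2}+\|u_0\|_{L^1}\le\e_0,
\end{equation}
then \eqref{main} has a unique global solution with $u,\nabla_{t,x}\phi\in L^\infty_{\rm loc}([0,\infty);H^N)$ and $u\in L^2_{\rm loc}([0,\infty);H^{N+1})$. It satisfies
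\begin{equation}\label{decay}
\sum_{|\alpha|\le3}\Big(\jb{t}^{1/2}\|\nabla_x^\alpha\nabla_{t,x}\phi(t)\|_{L^\infty}+\jb{t}\|\nabla_x^\alpha u(t)\|_{L^\infty}\Big)\lesssim\e_0 .
\end{equation}
Moreover, there is a finite energy solution $\phi_\infty$ of the linear wave equation such that
\begin{equation}\label{scat}
\|\nabla_{t,x}(\phi-\phi_\infty)(t)\|_{H^{N-1}}\lesssim\e_0\jb{t}^{-\delta}.
\end{equation}
\end{theorem}

\begin{remark}
The case $N=10^5$ contains \cite[Theorem 1.1]{W}. The hypothesis there bounds the first, second and fourth norms in \eqref{data}, as well as $\||x|u_0\|_{L^1}$ and $\||x|\nabla u_0\|_{L^1}$. The two remaining norms are then controlled by
\[
\|u_0\|_{L^1}\lesssim\|u_0\|_{L^2}+\||x|u_0\|_{L^1},\qquad \|xu_0\|_{L^2}\lesssim\|xu_0\|_{W^{1,1}}.
\]
\end{remark}

\begin{remark}
The proof in \cite{W} also gives decay of $u$ in $H^{N+1}$, and it measures scattering in a weighted $L^\infty_\xi$ norm. We recover both in subsection \ref{extra}, which is not needed for Theorem \ref{thm}.
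\end{remark}

\subsection{The null structure in physical space}\label{structure}

For $a,b\in\R^2$ let $a^\perp=(-a_2,a_1)$ and $a\wedge b=a^\perp\cdot b$. We write $\curl a=\nabla^\perp\cdot a$, $\Omega=x\wedge\nabla$ and $\{f,g\}=\nabla f\wedge\nabla g$. Set
\[
\psi=D_t\phi,\qquad v=\nabla\phi,\qquad \Phi=(\psi,v),\qquad\sigma_j=\p_ju\cdot v .
\]
The wave equation takes the first order form
\begin{equation}\label{first}
D_t\psi=\dv v,\qquad D_tv=\nabla\psi-\sigma .
\end{equation}

\subsubsection*{The vorticity} Let $m=\psi v$ be the momentum density of the wave, and put
\[
\omega=\curl u,\qquad Q=\curl m=\{\psi,\phi\},\qquad F=\curl\dv(v\otimes v)=\{\Delta\phi,\phi\}.
\]
Since $\dv u=0$, we have $D_t\{f,g\}=\{D_tf,g\}+\{f,D_tg\}$. Together with the curl of the velocity equation, this gives
\begin{equation}\label{vort}
D_t\omega-\Delta\omega=-F,\qquad D_tQ=F .
\end{equation}
Thus the force is both a null form and the material derivative of a null form. Adding the two equations and inverting the curl, we find that $w=u+\Le m$ satisfies
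\begin{equation}\label{weq}
\p_tw-\Delta w=-\nabla^\perp Q-\Le\dv(u\otimes u)-\Le(Qu^\perp).
\end{equation}

\subsubsection*{The conformal energy} Define $K=(L,S,R)$ by
\[
L=tv+x\psi,\qquad S=t\psi+x\cdot v+\phi,\qquad R=x\wedge v=\Omega\phi .
\]
When $u=0$, $\|K\|_{L^2}^2$ is the classical conformal energy. Since $\curl v=0$, we have
\[
\nabla(x\cdot v)-\nabla^\perp R=x\dv v,\qquad \dv L=t\dv v+x\cdot\nabla\psi+2\psi,\qquad \curl L=-\Omega\psi .
\]
Hence \eqref{first} yields the symmetric hyperbolic system
\begin{equation}\label{Keq}
\left\{\begin{aligned}
D_tL-\nabla S+\nabla^\perp R&=\psi u-t\sigma,\\
D_tS-\dv L&=u\cdot v-x\cdot\sigma,\\
D_tR+\curl L&=u\wedge v-x\wedge\sigma .
\end{aligned}\right.
\end{equation}
The definitions also give $(t^2-|x|^2)\psi=t(S-\phi)-x\cdot L$ and $(t^2-|x|^2)v=tL-(S-\phi)x-Rx^\perp$. Therefore
\begin{equation}\label{cone}
\big|t-|x|\big|\,|\Phi|\lesssim|K|+|\phi| .
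\end{equation}
Finally, for any function $f$,
\begin{equation}\label{nullid}
t\{f,\phi\}=\nabla f\wedge L+\psi\,\Omega f,\qquad x\{f,\phi\}=R\,\nabla f-v\,\Omega f .
\end{equation}
We shall take $f=\psi$ and $f=\Delta\phi$, for which $\Omega f=-\curl L$ and $\Omega f=\Delta R$ respectively.

\subsection{Ideas of proof: pairing $K$ with $x\omega$}

We bootstrap only decay estimates. Under them, \eqref{cone} shows that the main source term in \eqref{Keq} is $|x||\nabla u|$ times a coefficient of size $t^{-1/2}$. Conversely, by \eqref{nullid}, the equation for $x\omega$ is forced by $K$ and its derivatives, again with coefficients of size $t^{-1/2}$. We use the heat operator to absorb these derivatives at high frequency, and the identity $F=D_tQ$ at low frequency. This closes an estimate for $K$ in $L^\infty_tL^2_x$ and $x\omega$ in $L^2_tL^2_x$, with growth $t^\delta$.

The growth does no harm. The null form $Q$ now decays like $t^{-3/2+\delta}$ in $H^{-1}$, which is integrable, so \eqref{weq} gives the linear rate for $u$. The bounds on $K$ and $x\omega$ say that the wave lives near the light cone and that the velocity is small there. Consequently the profile of the wave converges at a polynomial rate in a weak norm. Interpolating this against the slowly growing weighted norm gives the linear rate for $\phi$.

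\subsection{Origin of the methods}

The null structure was discovered in \cite{W}, and \eqref{vort} is a physical space form of the two cancellations identified there. Corrections of the velocity by a momentum density are known from the circulation theorems for complex fluids; see \cite{GR}. The closest use of this idea is by Huang--Sun--Zhao \cite{HSZ}, for the Navier--Stokes--Schr\"odinger map system. They use a corrected velocity as a normal form, obtain the analogue of \eqref{weq}, and suggest that such a correction could be useful for \eqref{EL}. They also work with a single weight on the velocity and sum dyadic increments of the profile.

The conformal energy goes back to Morawetz \cite{M}; see \cite[Chapter VI]{H} for its expression as a sum of squares. Estimates and identities such as \eqref{cone} and \eqref{nullid} are due to Klainerman \cite{K1,K2}. What we add is the use of the transported system \eqref{Keq}, and the coupled estimate of Lemma \ref{key}.

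\subsection{The bootstrap assumption}

We use the following local result \cite[Theorem 1.1(I) and Remark 1.1]{JL}. Let $s>2$ be an integer, and suppose that initially $u,\nabla d,D_td\in H^s$, $\dv u=0$, $|d|=1$ and $d\cdot D_td=0$. Then \eqref{EL} has a unique solution with $u,\nabla d,D_td\in L^\infty_tH^s$ and $u\in L^2_tH^{s+1}$, on a time interval depending only on these initial norms.

Since $\nabla d=d^\perp\nabla\phi$ and $D_td=d^\perp\psi$, the solution of \eqref{main} exists and is unique as long as $\|(u,\Phi)\|_{H^N}$ stays bounded. By the equations, $u$, $\Phi$ and $\phi-\phi_0$ are continuous in time with values in $H^{N-1}$. By \eqref{data}, the function $|\xi|\widehat{\phi_0}$ belongs to $H^1\subset L^4$, so $\|\widehat{\phi_0}\|_{L^1}\lesssim\e_0$. Hence
\[
\mathcal B(t)=\jb{t}\|u\|_{W^{3,\infty}}+\jb{t}^{1/2}\big(\|u\|_{L^2}+\|\phi\|_{L^\infty}+\|\Phi\|_{W^{3,\infty}}\big)
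\]
is continuous, and $\mathcal B(0)\lesssim\e_0$. Our bootstrap assumption is
\begin{equation}\label{boot}
\sup_{0\le t\le T}\mathcal B(t)\le\e_1:=\e_0^{3/4}.
\end{equation}
We shall improve the right-hand side to $C\e_0$. In sections \ref{energy} and \ref{secdecay} all times lie in $[0,T]$.

\subsection{Outline}
\begin{itemize}
\item Section \ref{prel} fixes notation and proves two linear estimates.
\item Section \ref{energy} bounds the Sobolev energy, the conformal energy and the weighted vorticity.
\item Section \ref{secdecay} deduces the sharp decay rates and completes the proof.
\end{itemize}

\section{Preliminaries}\label{prel}

\subsection{Notation}

Implicit constants depend only on $N$ and $\delta$. We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm and $L^q_tX$ for $L^q([0,t];X)$. Let $\Dk=\{|\xi|\le1\}$, let $\Pl$ be the Fourier multiplier with symbol $\mathbf 1_{\Dk}$, and let $\Ph=1-\Pl$. We use the standard inequalities (see \cite[Chapter 3]{MB})
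\begin{equation}\label{moser}
\begin{aligned}
\|fg\|_{H^s}&\lesssim\|f\|_\infty\|g\|_{H^s}+\|g\|_\infty\|f\|_{H^s},&& s\ge0,\\
\|[\nabla^\alpha,f]g\|_2&\lesssim\|\nabla f\|_\infty\|g\|_{H^{N-1}}+\|g\|_\infty\|\nabla f\|_{H^{N-1}},&&|\alpha|\le N,
\end{aligned}
\end{equation}
and the following two, which are immediate by duality:
\begin{equation}\label{dual}
\|fg\|_{H^{-k}}\lesssim\|f\|_{W^{k,\infty}}\|g\|_{H^{-k}}\quad(k=1,2),\qquad
\|\widehat{fg}\|_{L^\infty(\Dk)}\lesssim\|f\|_{H^1}\|g\|_{H^{-1}} .
\end{equation}
Integrating $\p_r|h|^2$ from $r$ to infinity gives the trace inequality
\begin{equation}\label{trace}
r\int_0^{2\pi}|h(r,\theta)|^2\,d\theta\le2\|h\|_{L^2(|x|\ge r)}\|\nabla h\|_{L^2(|x|\ge r)} .
\end{equation}

\subsection{Two linear estimates}

\begin{lemma}\label{heat}
If $(\p_t-\Delta)h=\Delta a+\dv b+c$ and $h(0)=\dv b_0+c_0$, then
\[
\|h\|_{L^2_tL^2}\lesssim\|a\|_{L^2_tL^2}+\|b_0\|_2+\|b\|_{L^1_tL^2}
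+\sqrt{\log(2+t)}\,\big(\|\widehat{c_0}\|_{L^2\cap L^\infty}+\|\widehat c\,\|_{L^1_t(L^2\cap L^\infty)}\big).
\]
\end{lemma}

\begin{proof}
We use Duhamel's formula on the Fourier side. The term $\Delta a$ is handled by Young's inequality in time, since $\int_0^\infty|\xi|^2e^{-s|\xi|^2}ds=1$. For the other terms, use Minkowski's inequality and
\[
\|e^{s\Delta}g\|_{L^2_tL^2}\lesssim\big\|\min(\sqrt t,|\xi|^{-1})\,\widehat g\,\big\|_2,\qquad
\big\|\min(\sqrt t,|\xi|^{-1})\big\|_{L^2(\Dk)}^2\lesssim\log(2+t).\qedhere
\]
\end{proof}

In the next estimate the essential point is that a positive power of a weak norm appears. Put
\[
\|f\|_X=\|f\|_{H^{13}}+\||x|f\|_2 .
\]

\begin{lemma}\label{wave}
Let $\kappa(\xi)$ be smooth away from $0$ and homogeneous of degree $n\in[-1,3]$. For $t>0$,
\[
\|\kappa(-i\nabla)e^{it\an}f\|_\infty\lesssim_\kappa t^{-1/2}\|f\|_{H^{-1}}^{1/6}\|f\|_X^{5/6}.
\]
\end{lemma}

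\begin{proof}
Let $g\in H^1$ be supported in $\{1/2\le|\xi|\le2\}$, and let $G(x)=\int e^{i(x\cdot\xi+t|\xi|)}g(\xi)\,d\xi$. We claim that
\begin{equation}\label{unit}
\|G\|_\infty^2\lesssim t^{-1}\|g\|_2\|g\|_{H^1}.
\end{equation}
If $|x|\le t/2$, multiply the trivial bound $|G|\lesssim\|g\|_2$ by the bound $|G|\lesssim t^{-1}\|g\|_{H^1}$, which follows from one integration by parts. Now let $|x|=r\ge t/2$. Since $\Omega$ commutes with the Fourier transform and with radial multipliers, we have $\|G\|_{H^1}\lesssim\|g\|_2$ and $\|\Omega G\|_{H^1}\lesssim\|g\|_{H^1}$. The Sobolev inequality on the circle and \eqref{trace} give
\[
|G(x)|^2\lesssim\|G(r,\cdot)\|_{L^2_\theta}\big(\|G(r,\cdot)\|_{L^2_\theta}+\|\Omega G(r,\cdot)\|_{L^2_\theta}\big)\lesssim r^{-1}\|g\|_2\|g\|_{H^1}.
\]
This proves \eqref{unit}.

Decompose $\widehat f$ by a smooth dyadic partition of unity, and let $a_\lambda=\|\widehat f\|_{L^2(\lambda/2\le|\xi|\le2\lambda)}$. Rescaling \eqref{unit}, we see that the piece at frequency $\lambda$ contributes at most a constant times
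\[
t^{-1/2}\lambda^{n+1}a_\lambda^{1/2}\big(\|f\|_X+\lambda^{-1}a_\lambda\big)^{1/2}.
\]
For $\lambda\le1$ we have $a_\lambda\lesssim\|f\|_{H^{-1}}$ and $a_\lambda\lesssim\lambda^{3/4}\|\widehat f\|_8\lesssim\lambda^{3/4}\|f\|_X$. For $\lambda\ge1$ we have $a_\lambda\lesssim\lambda\|f\|_{H^{-1}}$ and $a_\lambda\lesssim\lambda^{-13}\|f\|_X$. In each case write $a_\lambda^{1/2}=a_\lambda^{1/6}a_\lambda^{1/3}$, and use the first bound in the first factor and the second bound elsewhere. The contribution is then
\[
\lesssim\min(\lambda^{1/8},\lambda^{-1/6})\,t^{-1/2}\|f\|_{H^{-1}}^{1/6}\|f\|_X^{5/6},
\]
which is summable over dyadic $\lambda$.
\end{proof}

\section{Energy estimates for the velocity and the wave}\label{energy}

\subsection{The Sobolev energy}

\begin{lemma}\label{sob}
Under the bootstrap assumption \eqref{boot},
\[
\|(u,\Phi)(t)\|_2+\|\nabla u\|_{L^2_tL^2}\lesssim\e_0,\qquad \|(u,\Phi)(t)\|_{H^N}\lesssim\e_0\jb{t}^\delta .
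\]
\end{lemma}

\begin{proof}
By \eqref{main} and \eqref{first},
\[
\frac12\frac d{dt}\|(u,\Phi)\|_2^2+\|\nabla u\|_2^2=\int(\p_ju_i\,v_iv_j-v\cdot\sigma)\,dx=0 .
\]
Next let $E=\sum_{|\alpha|\le N}\|\nabla^\alpha(u,\Phi)\|_2^2$. Differentiate the equations and integrate by parts; at top order this is justified by the usual mollification. Apart from the dissipation, only the commutators $[\nabla^\alpha,u]\cdot\nabla(u,\Phi)$ and the products $v\otimes v$ and $\sigma$ remain. By \eqref{moser},
\[
\tfrac12E'+\sum_{|\alpha|\le N}\|\nabla\nabla^\alpha u\|_2^2\lesssim\|\nabla u\|_\infty E+\|\Phi\|_{W^{1,\infty}}\|\nabla u\|_{H^N}E^{1/2}.
\]
Young's inequality gives $E'\lesssim(\|\nabla u\|_\infty+\|\Phi\|_{W^{1,\infty}}^2)E\lesssim\e_1\jb{t}^{-1}E$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{The conformal energy and the weighted vorticity}

\begin{lemma}\label{null}
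Under the bootstrap assumption \eqref{boot},
\[
\|xQ\|_{H^{-1}}+\|xF\|_{H^{-2}}+\jb{t}\big(\|Q\|_{H^{-1}}+\|F\|_{H^{-2}}\big)\lesssim\e_1\jb{t}^{-1/2}\big(\e_0+\|K\|_2\big).
\]
\end{lemma}

\begin{proof}
By \eqref{nullid},
\begin{align*}
tQ&=\nabla\psi\wedge L-\psi\curl L,& xQ&=R\,\nabla\psi+v\curl L,\\
tF&=\nabla\Delta\phi\wedge L+\psi\,\Delta R,& xF&=R\,\nabla\Delta\phi-v\,\Delta R .
\end{align*}
By \eqref{dual}, the first line is bounded in $H^{-1}$, and the second in $H^{-2}$, by $C\|\Phi\|_{W^{2,\infty}}\|K\|_2$. For $t\le1$ use also $\|Q\|_{H^{-1}}+\|F\|_{H^{-2}}\lesssim\|\Phi\|_\infty\|\Phi\|_2$.
\end{proof}

We measure the localization of the velocity by
\[
Y(t)=\|u(t)\|_2+\|\jb{x}\nabla u(t)\|_2 .
\]
The next lemma gives the energy inequality for $K$ and checks that the weighted norms are finite.

\begin{lemma}\label{conf}
Under the bootstrap assumption \eqref{boot}, we have $K\in L^\infty_TL^2$ and $x\omega\in L^2_TL^2$. Moreover $Y\lesssim\|u\|_{H^1}+\|x\omega\|_2$, and
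\begin{equation}\label{Ken}
\|K(t)\|_2^2\lesssim\e_0^2+\e_1\int_0^t\big(\jb{s}^{-1}\|K(s)\|_2^2+Y(s)^2\big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
\step{1} The initial data. We have $L(0)=x\psi(0)=x\phi_1+x\,(u_0\cdot\nabla\phi_0)$, so $\|L(0)\|_2\lesssim\e_0$. Let $\gamma=|\xi|\widehat{\phi_0}$, so that $\|\gamma\|_{H^1}\lesssim\e_0$. As $\xi/|\xi|\in W^{1,3/2}_{\rm loc}\cap L^\infty$, the product rule gives
\[
\widehat S(0)=-\dv\Big(\frac{\xi}{|\xi|}\gamma\Big)+\frac{\gamma}{|\xi|}=-\frac{\xi}{|\xi|}\cdot\nabla\gamma,\qquad
\widehat R(0)=\dv\Big(\frac{\xi^\perp}{|\xi|}\gamma\Big)=\frac{\xi^\perp}{|\xi|}\cdot\nabla\gamma .
\]
Hence $\|K(0)\|_2\lesssim\e_0$.

\step{2} The energy inequality. Let $\mathcal N$ denote the right-hand side of \eqref{Keq}. Then
\begin{equation}\label{Kloc}
\tfrac12\p_t|K|^2+\dv\big(\tfrac12|K|^2u-SL\big)+\curl(RL)=K\cdot\mathcal N,
\end{equation}
and $|\mathcal N|\lesssim|u||\Phi|+(t+|x|)|\nabla u||\Phi|$. Using \eqref{cone} to replace $|x|$ by $t$, we get $|\mathcal N|\le C_T(|K|+|u|+|\nabla u|)$. Integrate \eqref{Kloc} against $\jb{\eta x}^{-4}$, $0<\eta\le1$. This is legitimate because $|K|\le C_T(\jb{x}|\Phi|+1)$. Since $|\nabla\jb{\eta x}^{-4}|\le4\eta\jb{\eta x}^{-4}$, Gronwall's inequality and the limit $\eta\to0$ give $K\in L^\infty_TL^2$, and then
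\[
\|K(t)\|_2^2\le\|K(0)\|_2^2+2\int_0^t\|K\|_2\|\mathcal N\|_2\,ds .
\]
Using \eqref{cone} instead to replace $t$ by $|x|$, we get
\[
|\mathcal N|\lesssim(|u|+|x||\nabla u|)|\Phi|+|\nabla u|(|K|+|\phi|).
\]
Thus $\|\mathcal N\|_2\lesssim\e_1\jb{t}^{-1/2}Y+\e_1\jb{t}^{-1}\|K\|_2$ by \eqref{boot}, and \eqref{Ken} follows.

\step{3} Finiteness of $x\omega$. Let $\rho=x_j\jb{\eta x}^{-1}$. This weight is bounded, and its derivatives are bounded uniformly in $\eta$. By \eqref{vort},
\[
(\p_t-\Delta)(\rho\omega)=-\dv(u\rho\omega)-\rho F+O(|\omega|+|\nabla\omega|).
\]
By Step 2 and Lemma \ref{null}, the last two terms are bounded in $L^\infty_TH^{-2}$ uniformly in $\eta$. The $H^{-1}$ energy estimate therefore gives
\[
\frac d{dt}\|\rho\omega\|_{H^{-1}}^2+\|\rho\omega\|_2^2\le C_T\big(1+\|\rho\omega\|_{H^{-1}}^2\big).
\]
Since $\|\rho\omega(0)\|_{H^{-1}}\lesssim\|\jb{x}u_0\|_2$, letting $\eta\to0$ shows that $x\omega\in L^2_TL^2$. Finally, the identity $\|\nabla(\rho u)\|_2^2=\|\dv(\rho u)\|_2^2+\|\curl(\rho u)\|_2^2$ gives $\|\rho\nabla u\|_2\lesssim\|u\|_2+\|x\omega\|_2$, and the bound for $Y$ follows in the limit.
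\end{proof}

We come to the main estimate of the paper.

\begin{lemma}\label{key}
Under the bootstrap assumption \eqref{boot},
\[
\|K(t)\|_2\lesssim\e_0\jb{t}^\delta,\qquad\|Y\|_{L^2(0,t)}\lesssim\e_1\jb{t}^\delta .
\]
\end{lemma}

\begin{proof}
Let $M=\e_0+\sup_{t\le T}\jb{t}^{-\delta}\|K(t)\|_2$, which is finite by Lemma \ref{conf}.

\step{1} The estimate of $Y$ in terms of $M$. Fix $j\in\{1,2\}$ and put $f=x_j\omega$, $g=x_jQ$. By \eqref{vort} and the identity $\nabla\omega=-\Delta u^\perp$,
\[
(\p_t-\Delta)f=2\Delta u^\perp_j-x_jF-\dv(uf)+u_j\omega,\qquad \p_tg=x_jF-\dv(ug)+u_jQ .
\]
The low frequencies of $x_jF$ cancel in the equation for $h=f+\Pl g$. Namely, $(\p_t-\Delta)h=\Delta a+\dv b+c$ with
\[
a=2u_j^\perp-\Pl g-\Delta^{-1}\Ph(x_jF),\qquad b=-uf-\Pl(ug),\qquad c=u_j\omega+\Pl(u_jQ).
\]
Lemma \ref{null} gives
\[
\|g\|_{L^2_tH^{-1}}+\|x_jF\|_{L^2_tH^{-2}}\lesssim\e_1M\jb{t}^\delta,\qquad\|Q\|_{L^2_tH^{-1}}\lesssim\e_1M,
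\]
while \eqref{boot} and Lemma \ref{sob} give
\[
\|u\|_{L^2_tW^{1,\infty}}+\|\omega\|_{L^2_tL^2}\lesssim\e_1,\qquad\|u\|_{L^2_tH^1}\lesssim\e_1\sqrt{\log(2+t)} .
\]
Hence, by \eqref{dual} and the Cauchy--Schwarz inequality in time,
\begin{align*}
\|a\|_{L^2_tL^2}+\|\Pl g\|_{L^2_tL^2}&\lesssim\e_1(1+M)\jb{t}^\delta,\\
\|b\|_{L^1_tL^2}&\lesssim\|u\|_{L^2_tW^{1,\infty}}\big(\|f\|_{L^2_tL^2}+\|g\|_{L^2_tH^{-1}}\big)\lesssim\e_1\|f\|_{L^2_tL^2}+\e_1^2M\jb{t}^\delta,\\
\|\widehat c\,\|_{L^1_t(L^2\cap L^\infty)}&\lesssim\|u\|_{L^2_t(H^1\cap L^\infty)}\big(\|\omega\|_{L^2_tL^2}+\|Q\|_{L^2_tH^{-1}}\big)\lesssim\e_1^2(1+M)\sqrt{\log(2+t)} .
\end{align*}
With $m_0=m(0)$ and $e_j$ the $j$th unit vector, the initial value is
\[
h(0)=\curl\big(x_ju_0+\Pl(x_jm_0)\big)-e_j\wedge(u_0+\Pl m_0).
\]
By \eqref{data} and the bound for $x\psi(0)$ above, $\|\jb{x}(u_0,m_0)\|_2+\|(u_0,m_0)\|_1\lesssim\e_0$. Lemma \ref{heat} now yields
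\[
\|f\|_{L^2_tL^2}\lesssim\e_1(1+M)\jb{t}^\delta+\e_1\|f\|_{L^2_tL^2}.
\]
The last term is finite by Lemma \ref{conf}, so it can be absorbed. We conclude that
\begin{equation}\label{YM}
\|Y\|_{L^2(0,t)}\lesssim\e_1(1+M)\jb{t}^\delta .
\end{equation}

\step{2} The estimate of $M$. Inserting \eqref{YM} into \eqref{Ken}, we obtain
\[
M^2\lesssim\e_0^2+\e_1M^2+\e_1^3(1+M)^2 .
\]
Since $\e_1$ is small and $\e_1^3\le\e_0^2$, this gives $M\lesssim\e_0$. The bound for $Y$ then follows from \eqref{YM}.
\end{proof}

\section{Decay estimates for the velocity and the wave}\label{secdecay}

Lemmas \ref{null} and \ref{key} imply
\begin{equation}\label{QF}
\|Q(t)\|_{H^{-1}}+\|F(t)\|_{H^{-2}}\lesssim\e_0\e_1\jb{t}^{-3/2+\delta}.
\end{equation}

\subsection{The estimate of the velocity}

\begin{lemma}\label{udecay}
Under the bootstrap assumption \eqref{boot},
\[
\jb{t}\|u(t)\|_{W^{3,\infty}}+\jb{t}^{1/2}\|u(t)\|_2\lesssim\e_0 .
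\]
\end{lemma}

\begin{proof}
Note first that $\|u\|_{H^6}\lesssim\|u\|_2^{1/2}\|u\|_{H^{12}}^{1/2}\lesssim\e_1$, by \eqref{boot} and Lemma \ref{sob}.

\step{1} High frequencies. We have $\|F\|_{H^{N-2}}\lesssim\|v\otimes v\|_{H^N}\lesssim\e_0\e_1\jb{t}^{-1/2+\delta}$. Interpolation with \eqref{QF} gives
\[
\|F\|_{H^4}\lesssim\e_0\e_1\jb{t}^{-3/2+6/N+\delta}\le\e_1^2\jb{t}^{-1},
\]
because $N\ge13$. Also $\|u\otimes u\|_{H^6}\lesssim\e_1^2\jb{t}^{-1}$. Since $\Le\dv(v\otimes v)=\nabla^\perp\Delta^{-1}F$, Duhamel's formula for \eqref{main} yields
\[
\|\Ph u(t)\|_{H^5}\lesssim\e_0e^{-t}+\int_0^te^{-(t-s)}\e_1^2\jb{s}^{-1}\,ds\lesssim\e_0\jb{t}^{-1}.
\]
This suffices, as $H^5\subset W^{3,\infty}$.

\step{2} Low frequencies. It is enough to show that $\|\widehat u(t)\|_{L^q(\Dk)}\lesssim\e_0\jb{t}^{-1/q}$ for $q=1,2$. By \eqref{weq},
\begin{equation}\label{wduh}
|\widehat w(t,\xi)|\lesssim\e_0e^{-t|\xi|^2}+\int_0^te^{-(t-s)|\xi|^2}\big(|\xi|G_1(s,\xi)+G_2(s,\xi)\big)\,ds,
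\end{equation}
where $G_1=|\widehat Q|+|\widehat{u\otimes u}|$ and $G_2=|\widehat{Qu}|$. By \eqref{dual} and \eqref{QF},
\begin{equation}\label{G12}
\|G_1(s)\|_{L^2(\Dk)}+\|G_2(s)\|_{L^\infty(\Dk)}\lesssim\|Q\|_{H^{-1}}(1+\|u\|_{H^1})+\|u\|_\infty\|u\|_2\lesssim\e_1^2\jb{s}^{-5/4}.
\end{equation}
For $\tau\ge0$ and $q=1,2$, H\"older's inequality gives
\[
\|e^{-\tau|\xi|^2}\|_{L^q(\Dk)}\lesssim\jb{\tau}^{-1/q},\qquad
\big\||\xi|e^{-\tau|\xi|^2}G_1\big\|_{L^q(\Dk)}\lesssim\jb{\tau}^{-1/q}\|G_1\|_{L^2(\Dk)} .
\]
Therefore
\[
\|\widehat w(t)\|_{L^q(\Dk)}\lesssim\e_0\jb{t}^{-1/q}+\e_1^2\int_0^t\jb{t-s}^{-1/q}\jb{s}^{-5/4}\,ds\lesssim\e_0\jb{t}^{-1/q}.
\]
It remains to bound $\Le m=w-u$. For $q=2$ we use $\|m\|_2\le\|\Phi\|_\infty\|\Phi\|_2\lesssim\e_0\jb{t}^{-1/2}$. For $q=1$ we split at $|\xi|=\jb{t}^{-1}$, and use $|\widehat{\Le m}|=|\widehat Q|/|\xi|$ in the outer region:
\[
\|\widehat{\Le m}\|_{L^1(\Dk)}\lesssim\jb{t}^{-1}\|m\|_2+\sqrt{\log(2+t)}\,\|Q\|_{H^{-1}}\lesssim\e_0\jb{t}^{-1}.\qedhere
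\]
\end{proof}

\subsection{The estimate of the wave}

Define the half wave $W=\psi+i\an\phi$ and its profile $V=e^{-it\an}W$. From $\p_t\psi=\Delta\phi-\dv(u\psi)$ and $\p_t\phi=\psi-u\cdot v$ we get
\begin{equation}\label{Veq}
\p_tV=-e^{-it\an}\big(\dv(u\psi)+i\an(u\cdot v)\big).
\end{equation}

\begin{lemma}\label{profile}
Under the bootstrap assumption \eqref{boot}, we have $\|V(t)\|_X\lesssim\e_0\jb{t}^\delta$ and
\begin{equation}\label{incr}
\|V(t)-V(\tau)\|_{H^{-1}}\lesssim\e_0\tau^{-1/4+\delta},\qquad 1\le\tau\le t\le2\tau .
\end{equation}
\end{lemma}

\begin{proof}
We have $\widehat L=it\xi\widehat\phi+i\nabla\widehat\psi$, $\widehat S=t\widehat\psi-\xi\cdot\nabla\widehat\phi-\widehat\phi$ and $\widehat R=\xi^\perp\cdot\nabla\widehat\phi$. Hence, away from $\xi=0$,
\[
ie^{it|\xi|}\nabla_\xi\widehat V=\widehat L+\frac{\xi}{|\xi|}\widehat S-\frac{\xi^\perp}{|\xi|}\widehat R .
\]
The identity holds across the origin too, since no nonzero element of $H^{-1}(\R^2)$ is supported at a point. Thus $\||x|V\|_2\lesssim\|K\|_2$, and the first assertion follows from Lemmas \ref{sob} and \ref{key}.

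By \eqref{Veq}, $\|\p_tV\|_{H^{-1}}\lesssim\||u||\Phi|\|_2$. Let $t\ge1$. In the region $|x|\le t/2$, \eqref{cone} gives
\[
\||u||\Phi|\|_{L^2(|x|\le t/2)}\lesssim t^{-1}\big(\|u\|_\infty\|K\|_2+\|u\|_2\|\phi\|_\infty\big)\lesssim\e_1^2t^{-2+\delta}.
\]
For the remaining region let $\chi=\min(1,2|x|/t)$, so that $\|\nabla(\chi u)\|_2\lesssim t^{-1}Y$. Ladyzhenskaya's inequality $\|h\|_4^2\lesssim\|h\|_2\|\nabla h\|_2$ gives $\|\chi u\|_4\lesssim t^{-1/2}Y$. Since $\|\Phi\|_4^2\le\|\Phi\|_2\|\Phi\|_\infty\lesssim\e_1^2t^{-1/2}$, we obtain
\[
\||u||\Phi|\|_{L^2(|x|\ge t/2)}\lesssim\e_1t^{-3/4}Y .
\]
Integrating in time and using the bound for $Y$ in Lemma \ref{key} proves \eqref{incr}.
\end{proof}

\begin{lemma}\label{phidecay}
Under the bootstrap assumption \eqref{boot},
\[
\|\phi(t)\|_\infty+\|\Phi(t)\|_{W^{3,\infty}}\lesssim\e_0\jb{t}^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $t\le1$ this follows from Lemma \ref{sob}, the Sobolev embedding, and $\phi(t)=\phi_0+\int_0^t(\psi-u\cdot v)\,ds$. Let $t\ge1$. The function $\phi$ and each component of $\nabla^\alpha\Phi$, $|\alpha|\le3$, is the real or imaginary part of some $\kappa(-i\nabla)e^{it\an}V(t)$, with $\kappa$ as in Lemma \ref{wave}. Put $t_k=\min(2^k,t)$ and write
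\[
V(t)=V(1)+\sum_{k\ge0}\big(V(t_{k+1})-V(t_k)\big).
\]
Applying Lemma \ref{wave} to each term and using Lemma \ref{profile}, we get
\[
t^{1/2}\|\kappa(-i\nabla)e^{it\an}V(t)\|_\infty\lesssim\e_0+\e_0\sum_{k\ge0}2^{k(-1/4+\delta)/6}\,2^{5k\delta/6}\lesssim\e_0,
\]
because $\delta<1/24$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

By Lemmas \ref{udecay} and \ref{phidecay}, the assumption \eqref{boot} implies $\mathcal B\le C\e_0\le\e_1/2$ on $[0,T]$, provided $\e_0$ is small. By continuity, $\mathcal B\le C\e_0$ on the whole interval of existence. Lemma \ref{sob} then shows that the solution is global. Since $\p_t\phi=\psi-u\cdot v$, the bound on $\mathcal B$ gives \eqref{decay}.

Interpolating \eqref{incr} with $\|V(t)\|_{H^N}\lesssim\e_0\jb{t}^\delta$, we obtain
\[
\|V(t)-V(\tau)\|_{H^{N-1}}\lesssim\e_0\tau^{\delta-1/(4N+4)}\le\e_0\tau^{-\delta},\qquad1\le\tau\le t\le2\tau .
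\]
Hence $V(t)$ converges in $H^{N-1}$ to a limit $V_\infty$, with error $O(\e_0\jb{t}^{-\delta})$. Let $\phi_\infty$ be the real linear wave with $(\p_t+i\an)\phi_\infty=e^{it\an}V_\infty$. Then
\begin{equation}\label{diff}
(\p_t+i\an)(\phi-\phi_\infty)=e^{it\an}(V-V_\infty)-u\cdot v .
\end{equation}
Since $\|u\cdot v\|_{H^N}\lesssim\e_0^2\jb{t}^{-1/2+\delta}$, this proves \eqref{scat}. \qed

\subsection{Two further estimates}\label{extra}

The following lemmas concern the global solution just constructed.

\begin{lemma}
If in addition $\|u_0\|_{H^{N+1}}\le\e_0$, then $\|u(t)\|_{H^{N+1}}\lesssim\e_0\jb{t}^{-1/2+\delta}$.
\end{lemma}

\begin{proof}
Let $G=\Ph\Delta^{-1}\Le\dv(v\otimes v)$. By \eqref{moser} and $\p_tv=\nabla(\psi-u\cdot v)$, we have $\|G\|_{H^{N+1}}+\|\p_tG\|_{H^N}\lesssim\e_0^2\jb{t}^{-1/2+\delta}$. Moreover
\[
(\p_t-\Delta)(\Ph u-G)=-\Ph\Le\dv(u\otimes u)-\p_tG .
\]
Suppose that $s\in\{N,N+\frac12\}$ and $\|u\|_{H^s}\lesssim\e_0\jb{t}^\delta$. Then the right-hand side is $O(\e_0^2\jb{t}^{-1/2+\delta})$ in $H^{s-1}$. The operator $e^{\tau\Delta}\Ph$ maps $H^{s-1}$ to $H^{s+1/2}$ with norm $O(\tau^{-3/4}e^{-\tau/2})$. Duhamel's formula and Lemma \ref{udecay} thus give $\|u\|_{H^{s+1/2}}\lesssim\e_0\jb{t}^{-1/2+\delta}$. Apply this with $s=N$ and then with $s=N+\frac12$.
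\end{proof}

\begin{lemma}
If $N\ge1000$ and $t\ge1$, then $\big\|\jb{\xi}^{11}\mathcal F\big[(\p_t+i\an)(\phi-\phi_\infty)\big]\big\|_{\infty}\lesssim\e_0t^{-1/16}$.
\end{lemma}

\begin{proof}
By \eqref{wduh}, \eqref{G12} and $\|m\|_1+\|u\|_2\lesssim\e_0$, we have $\|\widehat u\|_{L^2(|\xi|\le\mu)}\lesssim\e_0\mu$ for all $\mu>0$. Let $\bar u$ be a standard mollification of $u$ over discs of radius $t^{3/4}/4$. Then $\|\bar u\|_2\lesssim\e_0t^{-3/4}$, and
\[
\|u-\bar u\|_{L^2(|x|\ge t/2)}\lesssim t^{3/4}\|\nabla u\|_{L^2(|x|\ge t/4)}\lesssim t^{-1/4}Y .
\]
With $\widetilde Y=Y+\e_0t^{-1/2}$, it follows from \eqref{trace} that $\int_{|x|=r}|u|^2\lesssim t^{-5/4}\widetilde Y^2$ for $r\ge t/2$. Hence
\[
\|\jb{t-|x|}^{-5/8}u\|_2\lesssim t^{-5/8}\widetilde Y .
\]
The Hausdorff--Young inequality gives $\|\phi\|_{32/15}\lesssim\||\xi|^{-1}\widehat V\|_{32/17}\lesssim\|V\|_X$. So by \eqref{cone},
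\[
\|\jb{t-|x|}^{5/8}\Phi\|_2\lesssim\|\Phi\|_2+\|K\|_2+\|\jb{t-|x|}^{-3/8}\|_{32}\|\phi\|_{32/15}\lesssim\e_0t^{1/32+\delta}.
\]
Multiplying these two bounds and using Lemma \ref{key}, we get $\int_\tau^{2\tau}\||u||\Phi|\|_1\,dt\lesssim\e_0\tau^{-3/32+2\delta}$. We also have $\|u\otimes\Phi\|_{W^{N,1}}\lesssim\e_0^2t^{2\delta}$. Thus \eqref{Veq} gives, for $1\le\tau\le t\le2\tau$,
\[
|\widehat V(t,\xi)-\widehat V(\tau,\xi)|\lesssim\e_0\tau^{2\delta}\min\big(\jb{\xi}\tau^{-3/32},\ \jb{\xi}^{1-N}\tau\big)\lesssim\e_0\jb{\xi}^{-11}\tau^{-1/16},
\]
where we took the geometric mean with weights $1-12/N$ and $12/N$. Now sum over dyadic $\tau$, and use \eqref{diff} together with $\|u\cdot v\|_{W^{11,1}}\lesssim\|u\|_{H^{11}}\|v\|_{H^{11}}\lesssim\e_0^2t^{-1/4+2\delta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} Y. Cai and W. Wang, Global well-posedness for the three dimensional simplified inertial Ericksen--Leslie systems near equilibrium, \emph{J. Funct. Anal.} 279 (2020), 108521.

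\bibitem{GR} F. Gay-Balmaz and T. S. Ratiu, The geometric structure of complex fluids, \emph{Adv. in Appl. Math.} 42 (2009), 176--275.

\bibitem{H} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

\bibitem{HJLZ} J. Huang, N. Jiang, Y.-L. Luo and L. Zhao, Small data global regularity for the 3-D Ericksen--Leslie hyperbolic liquid crystal model without kinematic transport, \emph{SIAM J. Math. Anal.} 53 (2021), 530--573.

\bibitem{HJZ} J. Huang, N. Jiang and L. Zhao, Almost global well-posedness of Ericksen--Leslie's hyperbolic liquid crystal model for small data in two dimensions, \emph{J. Funct. Anal.} 288 (2025), 110858.

\bibitem{HSZ} J. Huang, X. Sun and L. Zhao, Decay and asymptotic behavior for the two dimensional Navier--Stokes--Schr\"odinger map system, arXiv:2612.36644.

\bibitem{JL} N. Jiang and Y.-L. Luo, On well-posedness of Ericksen--Leslie's hyperbolic incompressible liquid crystal model, \emph{SIAM J. Math. Anal.} 51 (2019), 403--434; arXiv:1709.06370.

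\bibitem{K1} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, \emph{Comm. Pure Appl. Math.} 38 (1985), 321--332.

\bibitem{K2} S. Klainerman, The null condition and global existence to nonlinear wave equations, \emph{Lectures in Appl. Math.} 23, Amer. Math. Soc., 1986, 293--326.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{M} C. S. Morawetz, The limiting amplitude principle, \emph{Comm. Pure Appl. Math.} 15 (1962), 349--361.

\bibitem{W} X. Wang, Global solution of 2D hyperbolic liquid crystal system for small initial data, arXiv:2403.18385.

\end{thebibliography}

\end{document}
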